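# RANK CONDITIONS FOR WINDING-INVARIANT PRIME IDEALS IN QUANTUM MATRICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A short proof is given of the Goodearl–Lenagan determination of the 230 winding-invariant prime ideals of $\mathcal O_q(M_3(k))$ and their generators. The argument works for matrices of any size, over any field, with $q$ any non-root of unity. It shows that each winding-invariant prime is generated by the quantum minors expressing the ranks of certain rectangular blocks, that these ranks can be read off from a Cauchon diagram, and that the generators extend to a polynormal sequence of quantum minors. The main tools are linear algebra over a division ring and division of polynomials in one variable.

## INTRODUCTION

Let $k$ be a field and $q\in k^\times$ a non-root of unity. A torus $H$ acts on the quantum matrix algebra $\mathcal O_q(M_{m,n}(k))$ by rescaling rows and columns; for $m=n$ this is the action by winding automorphisms. The $H$-invariant primes, or *$H$-primes*, are finite in number and index a stratification of the whole prime spectrum [**11**]. Goodearl and Lenagan [**9**] proposed the following description of them.

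**Conjecture.** *Each $H$-prime of a generic quantum matrix algebra has a polynormal generating sequence made up of quantum minors.*

They settled the $3\times3$ case by listing generators for all 230 $H$-primes [**9**, Theorem 7.4 and Corollary 7.5]. Their proof uses the tensor product decomposition theorem of [**8**], four bases indexed by bitableaux, and separate primeness arguments for several families of ideals. For arbitrary size, Cauchon [**4**, **5**] parametrized the $H$-primes by diagrams. In characteristic zero with $q$ transcendental, generation by quantum minors is due to Launois [**13**] (see also [**7**]), and Yakimov [**18**] obtained polynormal sequences of minors, using theorems of Joseph and Gorelik. Casteels [**2**] proved generation by minors for every non-root of unity. He showed, through a long analysis of paths in a planar graph, that the minors in an $H$-prime even form a Gröbner basis.

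Our proof becomes short because it inducts on a more precise statement. Modulo an $H$-prime $P$, the generic matrix has entries in a division ring, so its submatrices have ranks. We prove that *$P$ is generated by the rank conditions on those rectangular blocks which touch the top or left edge, and also the bottom or right edge.* This statement makes sense for any Young diagram, and we remove one box at a time. If the variable $x$ in that box is nonzero modulo $P$, Gaussian elimination with pivot $x$ changes the rank of each such block in an evident way. It follows that generators for the ideal of leading coefficients of $P$ lift to minors of degree at most one in $x$, and division by these minors completes the induction. We never have to show that a proposed set of minors generates a prime ideal.

Sections 1–3 carry this out and give a closed formula for the generators. Section 4 proves polynormality, which we have not found in the literature for minors in this generality. Section 5 extracts the $3\times3$ list. The only results quoted are the basic facts stated in (1.1)–(1.3).

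Several ingredients have earlier sources. The elimination step is Cauchon's deleting derivation map, which also drives the induction in [**2**]; we reprove the part needed. Passing from an ideal to its contraction and its ideal of leading coefficients is modelled on geometric vertex decomposition [**12**] (compare [**17**]). Rank conditions on blocks of the same kind describe the torus orbits of symplectic leaves in matrix space [**1**], and chains of white boxes are used to locate nonvanishing minors in [**3**, **14**]. The indexing of the final list by pairs of echelon patterns is taken from [**8**, **9**], but no result of those papers is used.

## 1. Quantum minors, ranks and spanning blocks

**1.1.** Put $\hat q=q-q^{-1}$, and write $[a,b]$ for an interval of integers. The algebra $A=\mathcal O_q(M_{m,n}(k))$ has generators $X_{ij}$, for $(i,j)\in[1,m]\times[1,n]$, subject to
$$X_{ij}X_{lj}=qX_{lj}X_{ij},\qquad X_{ij}X_{ir}=qX_{ir}X_{ij},\qquad X_{ir}X_{lj}=X_{lj}X_{ir},$$
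$$X_{ij}X_{lr}-X_{lr}X_{ij}=\hat qX_{ir}X_{lj}$$
whenever $i<l$ and $j<r$.

A *Young diagram* is a set $\lambda\subseteq[1,m]\times[1,n]$ of boxes closed under moving up and moving left. Let $A_\lambda$ be the subalgebra generated by the $X_{ij}$ with $(i,j)\in\lambda$. Like $A$, it is an iterated skew polynomial algebra in its generators, taken in lexicographic order. In particular, it is a noetherian domain.

**1.2.** The quantum minor with rows $I=\{i_1<\dots<i_p\}$ and columns $J=\{j_1<\dots<j_p\}$ is
$$[I\mid J]=\sum_{\sigma\in S_p}(-q)^{\operatorname{inv}(\sigma)}X_{i_1j_{\sigma(1)}}\cdots X_{i_pj_{\sigma(p)}}.$$
From now on, "minor" means quantum minor. We need three standard facts.

(a) *Laplace expansion* [**16**, Corollary 4.4.4]. For a square quantum matrix $X$, let $\widetilde X_{ji}$ be $(-q)^{j-i}$ times the minor omitting row $i$ and column $j$. Then $X\widetilde X=\widetilde XX=(\det_qX)\cdot 1$, and $\det_qX$ commutes with the entries of $X$.

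(b) *Transposition* [**16**, Lemma 4.3.1]. The rule $X_{ij}\mapsto X_{ji}$ gives an isomorphism $A\to\mathcal O_q(M_{n,m}(k))$ carrying $[I\mid J]$ to $[J\mid I]$.

(c) *Comultiplication* [**15**, (1.9)]. For $m=n$, the homomorphism $X_{ij}\mapsto\sum_lX_{il}\otimes X_{lj}$ carries $[I\mid J]$ to $\sum_K[I\mid K]\otimes[K\mid J]$.

**1.3.** The torus $H=(k^\times)^m\times(k^\times)^n$ acts on $A$, and on each $A_\lambda$, by $(\alpha,\beta).X_{ij}=\alpha_i\beta_jX_{ij}$. Let $\mathcal P(\lambda)$ be the set of $H$-invariant completely prime ideals of $A_\lambda$. By theorems of Goodearl and Letzter, every $H$-prime of $A$ is completely prime ([**11**, (5.7)(i)] and [**10**, Theorem 3.2]). Thus, when $\lambda$ is the full rectangle, $\mathcal P(\lambda)$ is the set of $H$-primes of $A$.

**1.4. Lemma.** *Let $M$ be a matrix over a division $k$-algebra whose entries satisfy the relations (1.1). A square submatrix of $M$ is invertible if and only if its quantum determinant is nonzero. Hence the rank of $M$ is the largest size of a nonzero minor.*

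*Proof.* We may assume that $M$ is $p\times p$, and induct on $p$. If $\det_qM\ne0$, then $M$ is invertible by (1.2)(a). If $M$ is invertible, it has an invertible submatrix of size $p-1$, so $\widetilde M\neq0$ by induction. Then $M\widetilde M\ne0$, that is, $\det_qM\neq0$. □

**1.5.** A *block* of $\lambda$ is a rectangle $B=[a,b]\times[c,d]\subseteq\lambda$. For $P\in\mathcal P(\lambda)$, let $F_P$ be the quotient division ring of $A_\lambda/P$, and let $\operatorname{rk}_PB$ be the rank over $F_P$ of the matrix $(X_{ij})_{(i,j)\in B}$. Empty blocks have rank $0$. By Lemma 1.4,

$$\operatorname{rk}_PB\ \text{ is the largest size of a minor of $B$ not lying in $P$.}\tag{$*$}$$

Call a nonempty block $B$ *spanning* if
$$\min(a,c)=1\qquad\text{and}\qquad(b+1,d+1)\notin\lambda.$$
In the full rectangle, the spanning blocks are the upper right corners, the lower left corners, the strips of consecutive rows, and the strips of consecutive columns.

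## 2. Removing one box

**2.1.** In this section $\lambda$ is nonempty, $(s,t)$ is its lexicographically last box, and $\mu=\lambda\setminus\{(s,t)\}$. Set $T=A_\lambda$, $R=A_\mu$ and $x=X_{st}$, so that $T=R[x;\tau,\delta]$. Let $h\in H$ multiply row $s$ by $q^{-1}$ and column $t$ by $q^{-1}$. Then $\tau=h|_R$ and $h(x)=q^{-2}x$. Moreover, $\delta(X_{ij})=-\hat qX_{it}X_{sj}$ for $i<s$ and $j<t$, and $\delta$ kills the other generators of $R$.

Inside the quotient division ring of $T$, let $S$ be the algebra generated by $T$ and $x^{-1}$. For $(i,j)\in\mu$, put
$$Y_{ij}=\begin{cases}X_{ij}-X_{it}x^{-1}X_{sj}&(i<s,\ j<t)\\ X_{ij}&(\text{otherwise}).\end{cases}$$
The next lemma is a case of Cauchon's construction [**4**].

**2.2. Lemma.** *Every element of $S$ has the form $fx^{-N}$ with $f\in T$, and so is uniquely a finite sum $\sum_{r\in\mathbb Z}u_rx^r$ with $u_r\in R$. There is an $H$-equivariant embedding $\theta:R\to S$ with $\theta(X_{ij})=Y_{ij}$, and:*

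(a) *$\theta(u)-u$ involves only negative powers of $x$, for all $u\in R$.*

(b) *$S=\bigoplus_r\theta(R)x^r$, and $x\theta(u)=\theta(\tau(u))x$ for all $u\in R$.*

(c) *The $H$-invariant ideals of $S$ are the ideals $\bigoplus_r\theta(C)x^r$, where $C$ is an $H$-invariant ideal of $R$.*

*Proof.* We claim that $xY_{ij}x^{-1}=h(Y_{ij})$. This is clear unless $i<s$ and $j<t$. In that case, the element $w=X_{it}x^{-1}X_{sj}=qX_{it}X_{sj}x^{-1}$ satisfies
$$xwx^{-1}=q^{-2}w,\qquad xX_{ij}x^{-1}=X_{ij}-(1-q^{-2})w.$$
So $x$ commutes with $Y_{ij}=X_{ij}-w$, which is fixed by $h$. This proves the claim.

Let $R'$ be the algebra generated by the $Y_{ij}$. Since $x$ commutes with each $Y_{ij}$ up to a scalar, and $X_{ij}=Y_{ij}+Y_{it}x^{-1}Y_{sj}$ for $i<s$ and $j<t$, we have $S=\sum_rR'x^r$. The automorphism $f\mapsto x^{-1}h(f)x$ acts on $R'x^r$ by the scalar $q^{-2r}$, and these scalars are distinct. Hence the sum is direct, and every $H$-invariant ideal of $S$ is the sum of its intersections with the summands.

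As $Y_{ij}x\in T$, every element of $S$ has the form $fx^{-N}$. Leading terms in $S$ multiply as they do in $R[x^{\pm1};\tau]$. If a nonzero $y\in R'$ has leading term $ux^e$, then $xy=h(y)x$ gives $\tau(u)=q^{-2e}\tau(u)$, whence $e=0$. Taking the coefficient of $x^0$ is therefore an injective homomorphism $R'\to R$. It is $H$-equivariant and sends $Y_{ij}$ to $X_{ij}$, so it is bijective. Its inverse $\theta$ has all the stated properties. □

**2.3. Proposition.** *For $P\in\mathcal P(\lambda)$, put $Q=P\cap R\in\mathcal P(\mu)$. If $x\notin P$, also put $C=\theta^{-1}(PS)$.*

(a) *The rule $P\mapsto C$ is a bijection from $\{P\mid x\notin P\}$ onto $\mathcal P(\mu)$, and $T/P$ embeds in $(R/C)[x^{\pm1};\tau]$. The leading coefficient of every nonzero element of $P$ lies in $C$; in particular, $Q\subseteq C$.*

(b) *The rule $P\mapsto Q$ is a bijection from $\{P\mid x\in P\}$ onto the set of members of $\mathcal P(\mu)$ which contain either all $X_{it}$ with $i<s$, or all $X_{sj}$ with $j<t$. Here $P=Q+Tx$ and $T/P\cong R/Q$.*

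*Proof.* (a) If $x\notin P$, the map $T\to F_P$ extends to the Ore localization $S$, with kernel $PS$. So $P\mapsto PS$ is a bijection onto the set of $H$-invariant completely prime ideals of $S$. By Lemma 2.2, $PS=\bigoplus_r\theta(C)x^r$ and $S/PS\cong(R/C)[x^{\pm1};\tau]$. Such a ring is a domain exactly when $R/C$ is one, which gives the bijection. An element $\sum_r\theta(u_r)x^r$ of $P$ has all $u_r\in C$, and its leading coefficient is the last nonzero $u_r$.

(b) If $x\in P$, then $P=Q+Tx$ and $\delta(R)\subseteq Q$. So $X_{it}X_{sj}\in Q$ for all $i<s$ and $j<t$, and the stated condition follows because $Q$ is completely prime. Conversely, the condition implies $\delta(R)\subseteq Q$, and then $R\to R/Q$ extends to $T$ with $x\mapsto0$. □

**2.4.** We compare the spanning blocks of $\lambda$ and $\mu$. Call a block *common* if it is spanning for both. The remaining spanning blocks of $\lambda$ are the *corner blocks* $B=[a,s]\times[c,t]$ with $\min(a,c)=1$. For such a $B$, set
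$$B'=[a,s-1]\times[c,t],\qquad B''=[a,s]\times[c,t-1],\qquad B^-=[a,s-1]\times[c,t-1].$$
Each of $B'$ and $B''$ is common or empty. The spanning blocks of $\mu$ which are not common are exactly the nonempty blocks $B^-$.

**2.5. Lemma.** *Keep the notation of Proposition 2.3, and let $B$ be a corner block.*

(a) *If $x\notin P$, then $\operatorname{rk}_PB=1+\operatorname{rk}_CB^-$, and $\operatorname{rk}_PB_0=\operatorname{rk}_CB_0$ for every common block $B_0$.*

(b) *Whether or not $x\in P$, one of $B'$ and $B''$ has the same rank modulo $P$ as $B^-$.*

*Proof.* (a) The minors of the matrix $(Y_{ij})$ are the elements $\theta([I\mid J])$. So, by Lemma 1.4, the rank over $F_P$ of $(Y_{ij})$ on any block of $\mu$ is the rank of that block modulo $C$. On $B^-$, the matrix $(Y_{ij})$ is the Schur complement of the pivot $x$ in $B$. This gives the first formula.

Let $B_0=[a,b]\times[c,d]$ be common. If $a\ge s$ or $c\ge t$, then $Y_{ij}=X_{ij}$ throughout $B_0$. Otherwise, since $(b+1,d+1)\notin\lambda$, the block $B_0$ meets row $s$ or column $t$; it cannot meet both, as $(s,t)\notin B_0$. In the first case, $(Y_{ij})$ is obtained from $(X_{ij})$ by subtracting left multiples of row $s$ from other rows of $B_0$. In the second, it is obtained by subtracting right multiples of column $t$ from other columns. Neither operation changes the rank.

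(b) If $x\in P$, then row $s$ or column $t$ vanishes modulo $P$, and the claim is clear. Suppose that $x\notin P$, and put $\rho=\operatorname{rk}_PB^-$. Since $Q\subseteq C$, we have $\operatorname{rk}_CB^-\le\rho$ by $(*)$, and so $\operatorname{rk}_PB\le\rho+1$ by (a). If $\operatorname{rk}_PB''>\rho$, the last row of $B''$ is not a left linear combination of its other rows. The same is then true of $B$, whence $\operatorname{rk}_PB'=\operatorname{rk}_PB-1\le\rho$. □

## 3. Generators for the $H$-primes

**3.1. Theorem.** *Every $P\in\mathcal P(\lambda)$ is generated by the minors of size $\operatorname{rk}_PB+1$ in $B$, as $B$ runs over the spanning blocks of $\lambda$.*

*Proof.* We induct on $|\lambda|$, the empty case being trivial, and use the notation of Section 2. Let $N$ be the ideal generated by the listed minors. Then $N\subseteq P$ by $(*)$.

First, $Q\subseteq N$. Indeed, by induction $Q$ is generated by minors of size $\operatorname{rk}_QB_0+1$ in spanning blocks $B_0$ of $\mu$, and $\operatorname{rk}_QB_0=\operatorname{rk}_PB_0$ by $(*)$. Either $B_0$ is common, or by Lemma 2.5(b) it lies in a common block of the same rank. In both cases these minors are among the generators of $N$.

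If $x\in P$, one of the spanning blocks $\{s\}\times[1,t]$ and $[1,s]\times\{t\}$ has rank $0$. Then $x\in N$, and so $P=Q+Tx=N$.

Now suppose that $x\notin P$, and consider the ideal
$$L=\{u\in R\mid ux+u'\in N\text{ for some }u'\in R\}$$
of $R$. We claim that $C\subseteq L$. By induction, $C$ is generated by minors $[I\mid J]$ of size $\operatorname{rk}_CB_0+1$ in spanning blocks $B_0$ of $\mu$. If $B_0$ is common, Lemma 2.5(a) shows that $[I\mid J]\in N$, so $[I\mid J]\in L$. If $B_0=B^-$, the same lemma shows that $[I\cup\{s\}\mid J\cup\{t\}]$ is a minor of $B$ of size $\operatorname{rk}_PB+1$. It therefore lies in $N$. As it has the form $[I\mid J]x+u'$ with $u'\in R$, again $[I\mid J]\in L$. This proves the claim.

Finally, let $f\in P$ have leading term $ux^e$ with $e\ge1$. Then $u\in C\subseteq L$, so we may lower the degree of $f$ by subtracting an element $(ux+u')x^{e-1}$ of $N$. After finitely many steps we reach an element of $P\cap R=Q\subseteq N$. Therefore $P=N$. □

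**3.2.** A *Cauchon diagram* $D$ on $\lambda$ is a black and white colouring of $\lambda$ such that, for each black box, either all boxes above it or all boxes to its left are black. For a block $B$, let $\ell_D(B)$ be the greatest length of a sequence of white boxes in $B$ whose row indices and column indices both increase strictly. The existence of a bijection in the next theorem is due to Cauchon [**5**].

**Theorem.** *There is a bijection $D\mapsto P_D$ from the set of Cauchon diagrams on $\lambda$ onto $\mathcal P(\lambda)$ such that $\operatorname{rk}_{P_D}B=\ell_D(B)$ for all spanning blocks $B$. Consequently,*
$$P_D=\big\langle\,[I\mid J]\ \big|\ I\times J\subseteq B\text{ and }|I|=\ell_D(B)+1\text{ for some spanning block }B\,\big\rangle.$$

*Proof.* Induct on $|\lambda|$. Given a Cauchon diagram $D_0$ on $\mu$, we consider its extensions $D$ to $\lambda$.

The box $(s,t)$ may always be coloured white. In that case, let $P_D$ be the ideal not containing $x$ which corresponds to $C=P_{D_0}$ in Proposition 2.3(a). For a corner block we have $\ell_D(B)=1+\ell_{D_0}(B^-)$, so the rank formula follows from Lemma 2.5(a).

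The box $(s,t)$ may be coloured black exactly when one of $[1,s-1]\times\{t\}$ and $\{s\}\times[1,t-1]$ is entirely black. These blocks are empty or spanning for $\mu$. By the rank formula for $Q=P_{D_0}$, the requirement is thus precisely the condition of Proposition 2.3(b). When it holds, set $P_D=Q+Tx$. Common blocks keep their ranks. If row $s$ is black, it vanishes modulo $P_D$, and for a corner block we get
$$\operatorname{rk}_{P_D}B=\operatorname{rk}_QB'=\ell_{D_0}(B')=\ell_D(B).$$
If column $t$ is black, use $B''$ instead.

By Proposition 2.3, each member of $\mathcal P(\lambda)$ arises exactly once. The last assertion follows from Theorem 3.1. □

**3.3.** For example, take the $3\times3$ diagram with black boxes $(1,1)$, $(1,3)$, $(2,1)$, $(2,2)$. The theorem shows at once that $X_{13}$ and the $2\times2$ minors in rows $2,3$ or in columns $1,2$ generate an $H$-prime. (The determinant is redundant by Laplace expansion.) This is the ideal treated separately in [**9**, (7.2)].

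## 4. Polynormal sequences

We return to $A=\mathcal O_q(M_{m,n}(k))$. A sequence in $A$ is *polynormal* if each term is normal modulo the ideal generated by its predecessors. A concatenation of polynormal sequences is polynormal, and remains so when repetitions are deleted.

The following lemma is a form of known commutation relations (see [**6**, **16**]). We abbreviate $(I\setminus\{i\})\cup\{r\}$ to $I-i+r$.

**4.1. Lemma.** *The elements $[I\mid J]$ and $X_{rc}$ commute up to a power of $q$ modulo an ideal $N$, provided that both of the following hold.*

(1) *If $c\notin J$, then $N$ contains $[I\mid J-j+c]$ for all $j\in J$ with $j>c$.*

(2) *If $r\notin I$, then one of the following holds:*

- (i) *$N$ contains $[I-i+r\mid J]$ for all $i\in I$ with $i<r$;*
- (ii) *$N$ contains $[I-i+r\mid J]$ for all $i\in I$ with $i>r$, and also contains $[I\cup\{r\}\mid J\cup\{c\}]$ in case $c\notin J$.*

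*Proof.* Choose $v\notin I$ and $u\notin J$, taking $v=r$ if $r\notin I$ and $u=c$ if $c\notin J$. (Enlarge the generic matrix if necessary; the identities obtained will involve only elements of $A$.) Let $X$ be the square submatrix with rows $I\cup\{v\}$ and columns $J\cup\{u\}$, and put $Z=\widetilde X$. Thus $Z_{uv}$ is a nonzero scalar multiple of $[I\mid J]$.

Write $\delta_{ij}$ for the Kronecker delta and $\chi$ for the truth value of an inequality. The relations (1.1) say that
$$q^{\delta_{ir}}X_{rc}X_{ij}+\chi(i<r)\,\hat qX_{ic}X_{rj}=q^{\delta_{jc}}X_{ij}X_{rc}+\chi(j>c)\,\hat qX_{ic}X_{rj}.$$
Multiply by $Z_{ui}$ on the left and $Z_{jv}$ on the right, and sum over the rows $i$ and columns $j$ of $X$. Applying (1.2)(a) and cancelling $\det_qX$, we obtain
$$q^{\delta_{vr}}Z_{uv}X_{rc}+\delta_{vr}\,\hat q\sum_{i<r}Z_{ui}X_{ic}=q^{\delta_{uc}}X_{rc}Z_{uv}+\delta_{uc}\,\hat q\sum_{j>c}X_{rj}Z_{jv}.$$
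This proves the lemma when $r\in I$ or (i) holds. When $v=r$, one more application of (1.2)(a) rewrites the left side as
$$q^{-1}Z_{uv}X_{rc}-\hat q\sum_{i>r}Z_{ui}X_{ic}+\delta_{uc}\,\hat q\det{}_qX,$$
which settles case (ii). □

**4.2. Theorem.** *Every $H$-prime $P$ of $\mathcal O_q(M_{m,n}(k))$ is generated by a polynormal sequence of minors.*

*Proof.* Let $B$ be a spanning block and $\rho=\operatorname{rk}_PB$. By Theorem 3.1, it suffices to find a polynormal sequence of minors in $P$ which includes the minors of size $\rho+1$ in $B$. After transposing if necessary, we have $B=[a,b]\times[1,d]$ with $b=m$ or $d=n$. Set
$$\mathcal F=\big\{[I\mid J]\ \big|\ J\subseteq[1,d]\text{ and }|I\cap[a,b]|>\rho\big\}.$$
The submatrix belonging to a member of $\mathcal F$ has linearly dependent rows over $F_P$, so $\mathcal F\subseteq P$ by Lemma 1.4. List $\mathcal F$ by decreasing size, and within each size by nondecreasing value of
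$$\sum_{i\in I}|i-b|+\sum_{j\in J}j.$$

Fix $[I\mid J]\in\mathcal F$ and a generator $X_{rc}$. The minors in condition (1) of Lemma 4.1 are earlier members of $\mathcal F$. If $r\le b$, so are those in (2)(i). If $r>b$, then $d=n$, and the minors in (2)(ii) are earlier members of $\mathcal F$. Hence $[I\mid J]$ is normal modulo its predecessors. □

## 5. The $H$-primes of $\mathcal O_q(M_3(k))$

Now let $A=\mathcal O_q(M_3(k))$. Theorem 3.2 already gives explicit generators for all its $H$-primes. We count them, and then put the list in the form used in [**9**].

**5.1.** Consider a Cauchon diagram with three columns. It can be extended by a new bottom row in $8$, $6$, $5$ or $4$ ways, according as the entirely black columns among columns $2,3$ are both, only the third, only the second, or neither. Each of these four types contains two $1\times3$ diagrams, so there are $2(8+6+5+4)=46$ diagrams of size $2\times3$.

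An entirely black column may be freely deleted or inserted. There are $14$ diagrams of size $2\times2$ and $4$ of size $2\times1$, so the four types contain $4$, $10$, $10$ and $22$ of the $2\times3$ diagrams. By Theorem 3.2, the number of $H$-primes of $A$ is
$$4\cdot8+10\cdot6+10\cdot5+22\cdot4=230.$$

**5.2.** For $0\le p\le3$ we specify certain $p\times3$ echelon *patterns*, in which $*$ stands for a nonzero entry. For $p=0$ there is just the empty pattern. For $p=1$ take the seven nonzero rows of $0$'s and $*$'s. For $p=2$ take the twelve patterns in Figure 5.2, where pattern 2 differs from pattern 1 in that its minor $[12\mid23]$ is to vanish. For $p=3$ append the row $(0\ 0\ *)$ to each of patterns 1–6.

| No. | Pattern $U$ | Columns of the vanishing $2\times2$ minors | $G_U$ |
|---|---|---|---|
| 1 | $\begin{smallmatrix}*&*&*\\0&*&*\end{smallmatrix}$ | none | $\varnothing$ |
| 2 | $\begin{smallmatrix}*&*&*\\0&*&*\end{smallmatrix}$ | 23 | $[12\mid23]$ |
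| 3 | $\begin{smallmatrix}*&*&0\\0&*&*\end{smallmatrix}$ | none | $X_{13}$ |
| 4 | $\begin{smallmatrix}*&0&0\\0&*&*\end{smallmatrix}$ | 23 | $X_{12},X_{13}$ |
| 5 | $\begin{smallmatrix}*&*&0\\0&*&0\end{smallmatrix}$ | 13, 23 | $X_{13},X_{23}$ |
| 6 | $\begin{smallmatrix}*&0&0\\0&*&0\end{smallmatrix}$ | 13, 23 | $X_{12},X_{13},X_{23}$ |
| 7 | $\begin{smallmatrix}*&*&*\\0&0&*\end{smallmatrix}$ | 12 | |
| 8 | $\begin{smallmatrix}*&*&0\\0&0&*\end{smallmatrix}$ | 12 | |
| 9 | $\begin{smallmatrix}*&0&*\\0&0&*\end{smallmatrix}$ | 12, 23 | |
| 10 | $\begin{smallmatrix}*&0&0\\0&0&*\end{smallmatrix}$ | 12, 23 | |
| 11 | $\begin{smallmatrix}0&*&*\\0&0&*\end{smallmatrix}$ | 12, 13 | |
| 12 | $\begin{smallmatrix}0&*&0\\0&0&*\end{smallmatrix}$ | 12, 13 | |

Figure 5.2

Each pattern $U$ is realized by a quantum matrix over a domain. Colour its zeros black, and for pattern 2 (with two or three rows) also colour $(1,2)$ black. The result is a Cauchon diagram $D$. Put $E_U=\mathcal O_q(M_{p,3}(k))/P_D$, with $E_U=k$ when $p=0$, and write $U_{ij}$ and $U_{I,J}$ for the images of $X_{ij}$ and $[I\mid J]$.

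The generators in Theorem 3.2 are homogeneous, so $U_{ij}=0$ exactly when $(i,j)$ lies in an entirely black spanning block. These boxes are precisely the zeros of the pattern. For $p\ge2$, the block $[1,2]\times[2,3]$ is spanning, so $U_{12,23}=0$ exactly when $(1,2)$ or $(2,3)$ is black. Every other minor of $U$ has at most one nonzero term. The vanishing minors of $U$ can therefore be read off from the pattern, as in the third column of the figure.

**5.3.** Let $V$ and $U$ be patterns with the same number $p$ of rows. By (1.2)(b) and (c), there is a homomorphism
$$A\longrightarrow E_V\otimes E_U,\qquad X_{ij}\longmapsto\sum_{l=1}^pV_{li}\otimes U_{lj},$$
under which $[I\mid J]\mapsto\sum_KV_{K,I}\otimes U_{K,J}$. Let $P(V,U)$ be its kernel.

Proposition 2.3 and induction show that $E\otimes(A_\lambda/P)$ is a domain for any $k$-algebra domain $E$ and any $P\in\mathcal P(\lambda)$. So $E_V\otimes E_U$ is a domain. The map intertwines $H$ with the column scalings of $V$ and $U$, and hence $P(V,U)$ is an $H$-prime. For different $K$, the elements $U_{K,J}$ lie in different components of the grading of $E_U$ by rows. Thus

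$$[I\mid J]\in P(V,U)\iff\text{for each }K\subseteq[1,p]\text{ with }|K|=|I|,\ \ V_{K,I}=0\text{ or }U_{K,J}=0.\tag{$\dagger$}$$

**5.4. Theorem.** *For any field $k$ and any non-root of unity $q\in k^\times$, the algebra $\mathcal O_q(M_3(k))$ has exactly $230$ $H$-primes, namely the ideals $P(V,U)$. They have the following generators.*

(a) *For $p=0$ (one ideal): all the $X_{ij}$.*

(b) *For $p=1$ ($49$ ideals): all $2\times2$ minors, and the $X_{ij}$ with $V_{1i}=0$ or $U_{1j}=0$.*

(c) *For $p=2$ ($144$ ideals): the quantum determinant; the $2\times2$ minors $[I\mid J]$ with $V_{12,I}=0$ or $U_{12,J}=0$; and the $X_{ij}$ for which column $i$ of $V$ and column $j$ of $U$ have no $*$ in the same row.*

(d) *For $p=3$ ($36$ ideals): the members of $G_U$ and the transposes of the members of $G_V$.*

*Proof.* We first recover $(V,U)$ from $P=P(V,U)$. By $(\dagger)$, the number $p$ is the largest size of a minor outside $P$. The pivot columns $r_1<\dots<r_p$ of $V$ form the lexicographically first row set of such a minor. For $I_l=\{r_1,\dots,r_l\}$, we have $V_{K,I_l}\neq0$ exactly when $K=[1,l]$. Hence
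$$[I_l\mid J]\in P\iff U_{[1,l],J}=0.$$
So $P$ determines the zeros in the first row of $U$ and the vanishing $2\times2$ minors in its first two rows. These data distinguish the patterns with $p$ rows. By symmetry $P$ also determines $V$.

We have thus found $1+7^2+12^2+6^2=230$ distinct $H$-primes, and by (5.1) there are no others. By Theorem 3.1, each is generated by the minors it contains. For $p\le2$, criterion $(\dagger)$ gives (a), (b) and (c) directly.

Let $p=3$, and order the index sets of each size lexicographically. Then $V_{I,I}\ne0$, while $V_{K,I}=0$ for $K>I$. Suppose that $I\le J$. In each of the six patterns, $U_{I,J}=0$ implies $U_{K,J}=0$ for all $K\le I$. So $(\dagger)$ shows that $[I\mid J]\in P$ if and only if $U_{I,J}=0$. These minors comprise $G_U$, together with some $2\times2$ minors having an entire row or column in $G_U$, which are redundant. The case $I\ge J$ is symmetric, and (d) follows. □

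**Remark.** The patterns of (5.2) are those of [**9**, Figure 2.3]. The schematics in Figures 2.4, 2.5, 3.1 and 4.1 of that paper record, for each pair of patterns, the minors in the kernel of the map (5.3), with redundant ones left undrawn. They are the lists (a), (b), (d) and (c) respectively, so Theorem 5.4 is [**9**, Theorem 7.4].

Theorem 4.2, with $m=n=3$, gives the remaining assertion of that paper's main result.

**5.5. Corollary.** *Each of the $230$ winding-invariant primes of $\mathcal O_q(M_3(k))$ has a polynormal generating sequence of quantum minors.* □
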